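\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Fo}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\1}{\mathbf 1}
\newcommand{\ee}{\mathbf e}
\newcommand{\hh}{\mathbf h}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\ks}{\kappa_\sigma}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof for the renormalized electron mass]
{A Short Proof of the Bounds on the Renormalized Electron Mass in Non-Relativistic QED}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
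We give a short, self-contained proof of the theorem of Bach, Chen, Fr\"ohlich and Sigal
on the ground state and the renormalized mass of a spinless electron in non-relativistic QED.
It uses neither a renormalization group nor an induction over energy scales.
We minimize the energy at fixed velocity and apply the pull-through formula twice.
This produces one linear inequality, which controls the infrared problem.
The resulting bounds are independent of the infrared regularization for all momenta $|p|<\frac13$,
and the interchange of limits that was a hypothesis of the original theorem is proved along the way.
\end{abstract}

\maketitle

\tableofcontents

\subsubsection*{Conventions}
The speed of light, Planck's constant and the bare mass equal $1$.
The letter $C$ stands for numerical constants; any dependence on parameters is shown by a subscript.
The charge $g$ is positive and below a numerical constant, which is lowered finitely many times.
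For a triple of vectors, $\|y\|^2=\sum_j\|y_j\|^2$. We put $\ee=(1,0,0)$.

\section{Definition of the model}

Let $\Fo$ be the bosonic Fock space over $L^2(\R^3\times\{+,-\})$, with vacuum $\Omega$.
We suppress the polarization label, so that $\int dk$ includes a sum over it.
The photon number, energy and momentum are
\[
N=d\Gamma(1),\qquad H_f=d\Gamma(|k|),\qquad P_f=d\Gamma(k).
\]
The pointwise annihilation operator is defined componentwise by
$(a(k)y)_n=\sqrt{n+1}\,y_{n+1}(k,\cdot)$, so that $\|N^{1/2}y\|^2=\int\|a(k)y\|^2dk$.
For real $F$ we write $\phi(F)=a(F)+a^*(F)$.
If $F$ and $F'$ are supported in $|k|\le1$, and $\|F\|_*:=\||k|^{-1/2}F\|_2$, the standard estimates read
\begin{equation}\label{std}
\begin{gathered}
\|a(F)^j\ph\|\le\|F\|_*^j\|H_f^{j/2}\ph\|\quad(j=1,2),\\
\|a^*(F)\ph\|\le\|F\|_*\|(H_f+1)^{1/2}\ph\|,\\
\|\phi(F)\phi(F')\ph\|\le C\|F\|_*\|F'\|_*\|(H_f+1)\ph\|.
\end{gathered}
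\end{equation}

The polarization vectors $\epsilon(k)$ are real, depend measurably on $k/|k|$, and complete $k/|k|$ to an
orthonormal basis. For $\sigma\ge0$, the cutoff function $\ks$ is smooth on $(0,1)$ and satisfies
\[
0\le\ks(x)\le10\,x^\sigma\1_{x\le1},\qquad \lim_{x\to0}x^{-\sigma}\ks(x)=1 .
\]
Statements about $\sigma\to0$ presuppose the pointwise limit $\kappa_{0+}:=\lim_{\sigma\to0}\ks$.
All of this is assumed in \cite{BCFS}. The vector potential is given by
\begin{equation}\label{G}
gA_{\ks}=\phi(G),\qquad G(k)=g\,\ks(|k|)\,|k|^{-1/2}\,\epsilon(k),
\end{equation}
and the Hamiltonian at total momentum $p\in\R^3$ by
\[
H(p,\sigma)=\tfrac12v(p)^2+H_f,\qquad v(p)=p-P_f-\phi(G).
\]

\section{Statement of the main results}

By rotation invariance, $E(p,\sigma):=\inf\spec H(p,\sigma)$ depends on $p$ only through $|p|$.
The renormalized mass is
\[
m_{ren}(p,\sigma):=\frac1{\partial_{|p|}^2E(p,\sigma)} .
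\]

\begin{theorem}\label{main}
There are numerical constants $g_0,c>0$ such that the following holds for $0<g<g_0$, $\sigma\ge0$ and
$|p|<\frac13$. The energy $E(p,\sigma)$ is a $C^2$ function of $|p|$, and
\begin{gather}
0<1-\partial_{|p|}^2E(p,\sigma)\le cg^2,\qquad 1<m_{ren}(p,\sigma)<1+cg^2,\label{m1}\\
\big|\partial_{|p|}E(p,\sigma)-|p|\big|\le cg^2|p|,\qquad
\Big|E(p,\sigma)-E(0,\sigma)-\frac{p^2}2\Big|\le c\,\frac{g^2p^2}2,\label{m2}\\
\Big|E(0,\sigma)-\frac{g^2}2\la\Omega,A_{\ks}^2\Omega\ra\Big|\le cg^4 .\label{m3}
\end{gather}
It lies at the bottom of the absolutely continuous spectrum:
\begin{equation}\label{m4}
\big[E(p,\sigma),E(p,\sigma)+\tfrac1{100}\big]\subset\spec_{ac}H(p,\sigma).
\end{equation}
\begin{itemize}
\item \underline{A. The case $p\ne0$:} If $\sigma>0$, then $E(p,\sigma)$ is a simple eigenvalue.
\item \underline{B. The case $p=0$:} For every $\sigma\ge0$, $E(0,\sigma)$ is a simple eigenvalue,
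$0<E(0,\sigma)\le cg^2$, and $(\partial_{|p|}E)(0,\sigma)=0$. Moreover,
\begin{equation}\label{m5}
\lim_{p\to0}\lim_{\sigma\to0}m_{ren}(p,\sigma)=\lim_{\sigma\to0}\lim_{p\to0}m_{ren}(p,\sigma),
\end{equation}
and the common value is
\begin{equation}\label{m6}
1+\frac{16\pi}3\,g^2\int_0^\infty\frac{\kappa_{0+}^2(x)}{1+\frac x2}\,dx+O(g^{5/2}).
\end{equation}
\end{itemize}
\end{theorem}

\subsection{Discussion}

Theorem \ref{main} contains Theorem 2.1 of \cite{BCFS}, subject to the corrections in Remark \ref{corr}.
In that theorem the constants for $p\ne0$ depend on $\sigma$, the identity \eqref{m5} is a hypothesis,
and the error in \eqref{m6} is $O(g^{7/3})$.

Uniform bounds for $p\neq0$ were first obtained by Chen \cite{Ch}, who extended the renormalization group
analysis of \cite{BCFS}. The simplest earlier proof of them that we know is due to Fr\"ohlich and Pizzo
\cite{FP}. It is an induction over a sequence of sharp infrared cutoffs, and it rests on the inductive
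construction of ground states in \cite{CFP}.
Hasler and Siebert constructed ground states without such an induction and for all $g$, at $p=0$ in
\cite{HS1} and, after an infrared dressing, for almost all $|p|<1$ in \cite{HS2}. Their compactness method
does not yield upper bounds on the mass.
A limiting absorption principle above $E(p,\sigma)$ is proved in \cite{CFFS}.
None of these results is used below. Beyond \eqref{std}, we rely only on textbook operator theory
\cite{Ka,RS}.

\begin{remark}\label{corr}
Three points in the statement of \cite[Theorem 2.1]{BCFS}, as printed in the arXiv version, need correction.

(i) The strict inequalities require $g\ne0$.

(ii) The bound
$|E(p,\sigma)-\frac{p^2}2-\frac{g^2}2\la\Omega,A_{\ks}^2\Omega\ra|<c_0(\sigma)\frac{g^2p^2}{2}$
fails as $p\to0$ at fixed $g$. Indeed, $H(0,\sigma)\Omega$ has a non-zero two-photon component, so
$E(0,\sigma)$ is strictly less than $\la\Omega,H(0,\sigma)\Omega\ra=\frac{g^2}2\la\Omega,A_{\ks}^2\Omega\ra$.
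The estimates \eqref{m2} and \eqref{m3} give this bound with an additional term $cg^4$.
They give it as printed when $g\le|p|$.

(iii) The coefficient in \eqref{m6} is printed as $\frac{8\pi}3$. That value belongs to the normalization
$(2|k|)^{-1/2}$ in place of $|k|^{-1/2}$ in \eqref{G}. As a check, for a sharp cutoff $\Lambda$ and
$g^2=\alpha/4\pi^2$, the term in \eqref{m6} equals the perturbative value
$\frac{8\alpha}{3\pi}\log(1+\frac\Lambda2)$ of \cite{HiSp}.
\end{remark}

\section{Strategy and organization of the proof}

\subsection{Minimizing at fixed velocity}
We give the photons a mass $\mu$, fix a velocity $u$, and minimize $E(p)-up_1$ over all $p\in\R^3$.
After a Weyl transformation, the Hamiltonian at a minimizer is, up to a constant, an operator $L\ge0$ that satisfies
\[
L+q\cdot w+\tfrac12q^2\ge0\qquad\text{for all }q\in\R^3 ,
\]
where $w$ is the velocity of the electron relative to $u\ee$.
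Thus $w$ is of size $\sqrt s$ on states of energy $s$. This gain of $\sqrt s$ removes the infrared divergence.

\subsection{A closed inequality}
Let $\psi$ be the ground state of $L$. The mass is determined by
$Y(\lambda)=\|(L+\lambda)^{-1}w\psi\|^2$.
Since $\psi$ is close to $\Omega$, a vector orthogonal to $\psi$ is controlled by its photon number.
We estimate the photon number of $(L+\lambda)^{-1}w\psi$ with the pull-through formula.
The result involves $a(k)\psi$, and the same formula bounds $a(k)\psi$ in terms of $Y$.
For $S=\sup_\lambda\lambda^{1/2}Y(\lambda)$ this gives $S\le Cg^2(1+S)$, and hence $S\le Cg^2$ uniformly in $\mu$.

\subsection{Organization}
Sections \ref{sboost} and \ref{sir} carry out these two steps.
Section \ref{smass} shows that every small momentum is a minimizer for some $u$, and Section \ref{slim} lets
$\mu\to0$. This proves Theorem \ref{main} except for \eqref{m4}, which is treated in Section \ref{sac},
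and the expansions \eqref{m3} and \eqref{m6}, which are derived in Section \ref{scomp}.

\subsection{Known and new techniques}
The photon mass and the pull-through formula go back to Fr\"ohlich \cite{F73,F74}.
Deducing existence and uniqueness of a ground state from its overlap with the vacuum is the method of \cite{BFS}.
The Weyl transformation and the normal form in Lemma \ref{boost} are those of \cite{F73,Pi,CFP}, where $u$ is
taken to be the gradient of the energy.
At $p=0$, the inequality $E(q)\ge E(0)$ is combined with the pull-through formula and a comparison of
shifted resolvents in \cite{HS1}, and in Futakuchi's lower bound on the mass \cite{Fu}.
Our Lemma \ref{pt} is close to these arguments and to \cite{HS2}.
Commuting $a(k)$ through a resolvent equation is analogous to the Helffer--Sj\"ostrand treatment of
correlations \cite{HeSj}. Section \ref{sac} combines Cook's method with spectral averaging.

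What we believe to be new is the use of minimizers at fixed velocity, together with the closed inequality
of Proposition \ref{key}. That proposition is the counterpart of the central estimate of \cite{FP}, which is
proved there by induction.

\section{Boosted fiber Hamiltonians}\label{sboost}

We allow $\ks$ in \eqref{G} to be replaced by any measurable function $\kappa$ with
$0\le\kappa\le10\cdot\1_{[0,1]}$, and we drop $\sigma$ from the notation.
For $0\le\mu\le1$ let $H_\mu(p)=H(p)+\mu N$ and $E_\mu(p)=\inf\spec H_\mu(p)$.
For $u\in[-\frac12,\frac12]$ define
\[
\omega=|k|+\mu-uk_1,\quad \beta=\frac{uG_1}\omega,\quad F=G+k\beta,\quad
b=u\ee+\int(k\beta^2+2G\beta)\,dk .
\]
Then
\begin{equation}\label{Fb}
\omega\ge\tfrac12|k|+\mu,\qquad |F(k)|\le Cg|k|^{-1/2}\1_{|k|\le1},\qquad |b-u\ee|\le Cg^2 .
\end{equation}
For $\xi\in\R^3$ put
\[
w(\xi)=\xi-P_f-\phi(F),\qquad K(\xi)=\tfrac12w(\xi)^2+d\Gamma(\omega),\qquad \cE(\xi)=\inf\spec K(\xi).
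\]
If $u=0$, then $K(p)=H_\mu(p)$. With $K^0(\xi)=\frac12(\xi-P_f)^2+d\Gamma(\omega)$ we have
\begin{equation}\label{expand}
K(\xi)-K^0(\xi)=-\phi(F)\cdot(\xi-P_f)+\tfrac12\big(a^*(k\cdot F)-a(k\cdot F)\big)+\tfrac12\phi(F)^2 ,
\end{equation}
and so \eqref{std} gives
\begin{equation}\label{rel}
\|(K(\xi)-K^0(\xi))\ph\|\le Cg\|(K^0(\xi)+1)\ph\| .
\end{equation}
Hence $K(\xi)$ is self-adjoint on $D(P_f^2)\cap D(H_f+\mu N)$. The vectors with finitely many non-zero
components, each of compact support, form a core $\mathcal C$.

The commutation relations give
\begin{align}
a(k)w(\xi)&=w(\xi-k)a(k)-F(k),\label{pw}\\
a(k)K(\xi)&=\big(K(\xi-k)+\omega(k)\big)a(k)-F(k)\cdot\big(w(\xi)-\tfrac k2\big).\label{pK}
\end{align}
On $y\in D(K(\xi))$ these hold weakly against $\mathcal C$, for almost every $k$.
Note that $a(k)y\in\Fo$ almost everywhere, because $y\in D(H_f)$.
If also $a(k)K(\xi)y\in\Fo$, it follows that $a(k)y\in D(K(\xi-k))$ and that \eqref{pK} holds in $\Fo$.

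\begin{lemma}\label{boost}
If $\beta\in L^2$, which is the case for $\mu>0$, then $W=e^{a^*(\beta)-a(\beta)}$ satisfies
\[
W^*\big(H_\mu(p)-up_1\big)W=K(p-b)-\tfrac12u^2-\int\omega\beta^2dk\qquad\text{for all }p\in\R^3.
\]
\end{lemma}

\begin{proof}
Substituting $p=v(p)+P_f+\phi(G)$ in $up_1$ gives
\[
H_\mu(p)-up_1=\tfrac12(v(p)-u\ee)^2-\tfrac12u^2+d\Gamma(\omega)-\phi(\omega\beta).
\]
The unitary $W$ preserves the form domain, since $\beta$ has compact support, and $W^*a(k)W=a(k)+\beta(k)$.
It therefore turns $v(p)-u\ee$ into $w(p-b)$, and $d\Gamma(\omega)-\phi(\omega\beta)$ into
$d\Gamma(\omega)-\int\omega\beta^2$.
\end{proof}

\begin{lemma}\label{min}
The function $\cE$ is continuous and attains its minimum. Every minimizer $\xi$ satisfies
$\cE(\xi)\le Cg^2$ and $|\xi|\le Cg$.
\end{lemma}

\begin{proof}
The function $\cE(\xi)-\frac12\xi^2$ is a finite infimum of affine functions, hence concave and continuous.
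Take expectations in $\xi=w(\xi)+P_f+\phi(F)$, and use \eqref{std}, $w(\xi)^2\le2K(\xi)$ and
$|P_f|\le H_f\le2K(\xi)$. This gives $|\xi|\le C(\cE(\xi)^{1/2}+\cE(\xi))$, so $\cE$ tends to infinity with $|\xi|$.
Finally, $\cE(0)\le\la\Omega,K(0)\Omega\ra=\frac12\|F\|_2^2\le Cg^2$.
\end{proof}

\section{Infrared estimates at a minimum}\label{sir}

Let $\xi$ be a minimizer of $\cE$. Put $w=w(\xi)$ and $L=K(\xi)-\cE(\xi)$. For all $q\in\R^3$,
\begin{equation}\label{pos}
L_q:=K(\xi+q)-\cE(\xi)=L+q\cdot w+\tfrac12q^2\ge0,\qquad (w+q)^2\le2L_q+Cg^2 .
\end{equation}
Choosing $q$ of length $\sqrt s$ along the $j$-th axis, we get $\pm w_j\le s^{-1/2}(L+s)$, that is,
\begin{equation}\label{gain}
\|(L+s)^{-1/2}w_j(L+s)^{-1/2}\|\le s^{-1/2}\qquad(s>0).
\end{equation}
Letting $q\to0$ in \eqref{pos} shows that $\la\psi,w\psi\ra=0$ whenever $L\psi=0$.

\subsection{The pull-through estimate}

\begin{lemma}\label{pt}
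Let $0\le\lambda\le1$ and $y\in D(L)$, and assume $f:=(L+\lambda)y\in D(N^{1/2})$.
Then, with $s=\omega(k)+\lambda$, for almost every $k$,
\begin{align}
\|a(k)y\|&\le s^{-1}\|a(k)f\|+C|F(k)|\big(\|(L+s)^{-1}wy\|+\|y\|\big),\label{pt1}\\
\|a(k)y\|^2&\le C\,\frac{\|a(k)f\|^2+|F(k)|^2\la y,Ly\ra}{s^2}
+Cg^2\,\frac{\1_{|k|\le1}}{|k|^2}\,\|y\|^2 .\label{pt2}
\end{align}
\end{lemma}

\begin{proof}
Let $R=(L_{-k}+s)^{-1}$, so that $\|R\|\le s^{-1}$. By \eqref{pK},
\begin{equation}\label{pt0}
a(k)y=R\,\big[a(k)f+F(k)\cdot(w-\tfrac k2)y\big].
\end{equation}
If $|k|>1$, then $F(k)=0$ and we are done. Otherwise $\frac12|k|\le s\le4$, and \eqref{pos} gives
$\|(w-k)R\|\le Cs^{-1}$. Hence
\[
(L+s)R=1+\big(k\cdot(w-k)+\tfrac12k^2\big)R
\]
has norm at most $C$. Taking adjoints, $\|Rz\|\le C\|(L+s)^{-1}z\|$ for all $z$, and \eqref{pt1} follows.
By \eqref{gain}, $\|(L+s)^{-1}w_jy\|\le s^{-1}\|(L+s)^{1/2}y\|$. Inserting this in \eqref{pt1} and using
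$|F|^2/s\le Cg^2|k|^{-2}$, we obtain \eqref{pt2}.
\end{proof}

\subsection{The ground state}

\begin{lemma}\label{gs}
{\rm(i)} If $\mu>0$, then $0$ is an isolated eigenvalue of $L$.

{\rm(ii)} Let $\mu\ge0$. If $0$ is an eigenvalue of $L$, it is simple. The unit eigenvector $\psi$ can be chosen
with $\la\Omega,\psi\ra>0$, and then
\begin{equation}\label{ak}
\|a(k)\psi\|\le Cg|k|^{-1}\1_{|k|\le1},\qquad\|\psi-\Omega\|\le Cg .
\end{equation}

{\rm(iii)} In that case, let $f\in D(N^{1/2})$ be orthogonal to $\psi$, let $0<\lambda\le1$, and put
$y=(L+\lambda)^{-1}f$. Then
\begin{equation}\label{poinc}
\|y\|^2\le C\int\frac{\|a(k)f\|^2+|F(k)|^2\la f,y\ra}{(|k|+\lambda)^2}\,dk .
\end{equation}
\end{lemma}

\begin{proof}
We use throughout that $\|y\|^2\le|\la\Omega,y\ra|^2+\|N^{1/2}y\|^2$.

(i) Let $y$ lie in the spectral subspace of $L$ for $[0,\eps]$, with $\eps\le1$. Integrate \eqref{pt2} with
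$\lambda=0$ and $f=Ly$. Since $s\ge\mu$ and $\mu N\le L+Cg^2$, we get
$\|N^{1/2}y\|^2\le(C_\mu\eps+Cg^2)\|y\|^2$.
For small $\eps$, no non-zero vector of this subspace is therefore orthogonal to $\Omega$.
So the subspace has dimension at most one, and it is non-trivial because $0\in\spec L$.

(ii) By \eqref{pt2} with $f=0$ and $\lambda=0$, every unit vector $\psi\in\ker L$ satisfies the first bound in
\eqref{ak}. Thus $\|N^{1/2}\psi\|\le Cg$. This gives simplicity as in (i), and the second bound.

(iii) Since $y\perp\psi$, we have $|\la\Omega,y\ra|=|\la\Omega-\psi,y\ra|\le Cg\|y\|$, and so
$\|y\|^2\le2\|N^{1/2}y\|^2$. Now integrate \eqref{pt2}, use $\la y,Ly\ra\le\la f,y\ra$, and absorb the term
$Cg^2\|y\|^2$ on the left.
\end{proof}

\subsection{The main estimate}

Whenever $\psi$ exists, we define
\[
Y(\lambda)=\|(L+\lambda)^{-1}w\psi\|^2,\qquad M=\int_0^\infty Y(\lambda)\,d\lambda,\qquad
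I=\int_0^\infty\|(L+\lambda)^{-1}w_1\psi\|^2d\lambda .
\]
Recall that $w_j\psi\perp\psi$. By the spectral theorem, $M=\|L^{-1/2}w\psi\|^2$ and $I=\|L^{-1/2}w_1\psi\|^2$.

\begin{proposition}\label{key}
If $\mu>0$, then
\begin{equation}\label{Y}
Y(\lambda)\le Cg^2\min\{\lambda^{-1/2},\lambda^{-2}\},\qquad I\le M\le Cg^2 .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{pos}, $\|w\psi\|^2\le Cg^2$. Hence $Y(\lambda)\le Cg^2\lambda^{-2}$.
The function $Y$ is non-increasing, and it is bounded by Lemma \ref{gs}(i). Therefore
\[
S:=\sup_{\lambda>0}\lambda^{1/2}Y(\lambda)<\infty,\qquad M\le2S+Cg^2 .
\]
Put $\ph=a(k)\psi$. From \eqref{pt1} and \eqref{pt0},
\[
\|\ph\|^2\le C|F(k)|^2\big(1+Y(|k|/2)\big),\qquad \|(L_{-k}+\omega(k))\ph\|\le C|F(k)| .
\]
By \eqref{pos}, $\|(w-k)\ph\|^2\le2\la\ph,L_{-k}\ph\ra+C\|\ph\|^2\le C(|F(k)|^2+\|\ph\|^2)$.
So \eqref{pw} gives
\[
\|a(k)w\psi\|^2\le C|F(k)|^2\big(1+Y(|k|/2)\big).
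\]
Apply \eqref{poinc} to $f=w_j\psi$, for which $\la f,y\ra\le M$, and sum over $j$. For $0<\lambda\le1$,
\[
Y(\lambda)\le Cg^2\int_0^1\frac{1+Y(r/2)+M}{(r+\lambda)^2}\,r\,dr
\le Cg^2(1+S)\int_0^\infty\frac{r^{1/2}\,dr}{(r+\lambda)^2}.
\]
The last integral equals $\frac\pi2\lambda^{-1/2}$. For $\lambda\ge1$ we already know that
$\lambda^{1/2}Y(\lambda)\le Cg^2$. Thus $S\le Cg^2(1+S)$, and since $S$ is finite, $S\le Cg^2$.
\end{proof}

\section{The renormalized mass for massive photons}\label{smass}

For real $t$ we write $E_\mu(t)=E_\mu(t\ee)$. This is an even function.

\begin{proposition}\label{massive}
Let $\mu>0$ and $|t|\le\frac25$. There is $u\in[-\frac12,\frac12]$ such that $\xi=t\ee-b$ minimizes $\cE$.
The function $E_\mu$ is analytic near $t$, with
\[
E_\mu'(t)=u,\qquad E_\mu''(t)=1-2I .
\]
\end{proposition}

\begin{proof}
We first show that, for each $u$, the minimizer of $\cE$ is unique.
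Let $\xi$ and $\xi+q$ be minimizers, with ground states $\psi$ and $\psi'$. Then $L_q\psi'=0$, so
\[
0=\la\psi,L_q\psi'\ra=q\cdot\la w\psi,\psi'\ra+\tfrac12q^2\la\psi,\psi'\ra .
\]
Since $L\le L+L_{2q}=2L_q+q^2$, we have $\|L^{1/2}\psi'\|\le|q|$. By \eqref{Y},
\[
|\la w\psi,\psi'\ra|\le M^{1/2}\|L^{1/2}\psi'\|\le Cg|q| .
\]
On the other hand, $|\la\psi,\psi'\ra|\ge\frac12$ by \eqref{ak}. Thus $\frac14q^2\le Cgq^2$, and $q=0$.

By Lemma \ref{boost}, the function $E_\mu(p)-up_1$ has the unique minimizer $p=\xi+b$.
This point is invariant under rotations about $\ee$, so it has the form $t(u)\ee$.
By Lemma \ref{min} and \eqref{Fb}, $|t(u)-u|\le Cg$.
The map $u\mapsto t(u)$ is continuous: if $u_n\to u$, every limit point of $t(u_n)\ee$ is a minimizer for $u$.
Its range therefore contains $[-\frac25,\frac25]$.

Let $t=t(u)$. By Lemma \ref{boost}, $E_\mu(t+r)-E_\mu(t)-ur$ is the bottom of the spectrum of
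$L+rw_1+\frac12r^2$. The eigenvalue $0$ of $L$ is isolated and simple, and $\la\psi,w_1\psi\ra=0$.
Analytic perturbation theory \cite[Chapter VII]{Ka} shows that this bottom is analytic near $r=0$ and equals
$(\frac12-I)r^2+O(r^3)$.
\end{proof}

\section{Removal of the photon mass}\label{slim}

\subsection{Convergence of the ground states}

\begin{lemma}\label{conv}
Let $\kappa_n\to\kappa$ pointwise, $0<\mu_n\to0$, $u_n\to u$ and $\xi_n\to\xi$.
Objects with a subscript $n$ refer to $(\kappa_n,\mu_n,u_n)$, and those without it to $(\kappa,0,u)$.
Then $b_n\to b$ and $\cE_n(\xi_n)\to\cE(\xi)$.
If each $\xi_n$ minimizes $\cE_n$, then $\xi$ minimizes $\cE$, $0$ is an eigenvalue of $L$, the bounds
\eqref{Y} hold for $L$, and $I_n\to I$.
\end{lemma}

\begin{proof}
By dominated convergence, $b_n\to b$ and $\|F_n-F\|_*\to0$.
By \eqref{std}, \eqref{expand} and \eqref{rel}, there are $\delta_n\to0$ with
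\[
\|(K_n(\xi_n)-\mu_nN-K(\xi))\ph\|\le\delta_n\|(K(\xi)+1)\ph\| .
\]
This relative bound implies the corresponding form bound, so
\begin{equation}\label{low}
K_n(\xi_n)\ge(1-\delta_n)K(\xi)-\delta_n .
\end{equation}
Also $K_n(\xi_n)\ph\to K(\xi)\ph$ for $\ph\in\mathcal C$. These two facts give $\cE_n(\xi_n)\to\cE(\xi)$, and the
second gives strong resolvent convergence.

Now let the $\xi_n$ be minimizers. Passing to the limit in $\cE_n(\xi_n+q)\ge\cE_n(\xi_n)$ shows that $\xi$ is a
minimizer. By \eqref{low}, $\|L^{1/2}\psi_n\|\to0$. Any weak limit point of $(\psi_n)$ thus lies in $\ker L$,
and it is non-zero by \eqref{ak}. So Lemma \ref{gs}(ii) and (iii) apply to $L$.

To prove norm convergence, let $f=\psi_n-\la\psi,\psi_n\ra\psi$ and $y=(L+\lambda)^{-1}f$, with $0<\lambda\le1$.
Then $\la f,y\ra\le\lambda^{-1}$, and \eqref{ak} and \eqref{poinc} give
\[
\|y\|^2\le C\int_0^1\frac{1+r/\lambda}{(r+\lambda)^2}\,dr\le C\lambda^{-3/2}.
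\]
Hence
\[
\|f\|\le\lambda\|y\|+\|Ly\|\le C\lambda^{1/4}+\lambda^{-1/2}\|L^{1/2}\psi_n\| .
\]
Let $n\to\infty$ and then $\lambda\to0$. With our choice of phases we obtain $\psi_n\to\psi$.

Since also $L^{1/2}(\psi_n-\psi)\to0$, \eqref{pos} gives $w\psi_n\to w\psi$.
By \eqref{std}, $(w_n-w)\psi_n\to0$. Therefore
$(L_n+\lambda)^{-1}w_n\psi_n\to(L+\lambda)^{-1}w\psi$ for every $\lambda>0$.
The bounds \eqref{Y} pass to the limit, and $I_n\to I$ by dominated convergence.
\end{proof}

\subsection{Convergence of the mass}

\begin{proposition}\label{massless}
Let $\mu=0$. The function $E=E_0$ is $C^2$ on $[-\frac25,\frac25]$, and $|E'|\le\frac12$ there.
For $u=E'(t)$, the point $\xi=t\ee-b$ minimizes $\cE$, $0$ is a simple eigenvalue of $L$, \eqref{Y} holds, and
\[
E''(t)=1-2I .
\]
This quantity is jointly sequentially continuous in $t$ and $\kappa$, where $\kappa$ converges pointwise.
\end{proposition}

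\begin{proof}
Let $t_n\to t$, $\kappa_n\to\kappa$ and $0<\mu_n\to0$, and let $E_n$ be the energy for $(\kappa_n,\mu_n)$.
Lemma \ref{conv} with zero velocities gives $E_n\to E$ pointwise.
By Propositions \ref{key} and \ref{massive}, $|E_n'|\le\frac12$ and $0\le E_n''\le1$.
By the Arzel\`a--Ascoli theorem, $E$ is $C^1$ and $E_n'\to E'$ uniformly.
Thus $u_n:=E_n'(t_n)\to u$ and $t_n\ee-b_n\to\xi$. Lemmas \ref{conv} and \ref{gs} now yield the statements about $L$, and
\begin{equation}\label{cc}
E_n''(t_n)\to1-2I=:D(t,\kappa).
\end{equation}
Taking $t_n$ and $\kappa_n$ constant, we get $E'(t)-E'(0)=\int_0^tD(r,\kappa)\,dr$ by bounded convergence.
For arbitrary $(t_n,\kappa_n)\to(t,\kappa)$, we may therefore also choose $\mu_n\le\frac1n$ so small that
$|E_n''(t_n)-D(t_n,\kappa_n)|\le\frac1n$. Then \eqref{cc} shows that $D$ is continuous.
\end{proof}

\subsection{Proof of Theorem \ref{main}, apart from \eqref{m3}, \eqref{m4} and \eqref{m6}}

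Take $\kappa=\ks$ and $t=|p|$ in Proposition \ref{massless}. Then $0\le1-E''=2I\le Cg^2$.
Since $E$ is even, $E'(0)=0$, and \eqref{m2} follows by integration.

For \eqref{m1} it remains to show that $I>0$. Otherwise $w_1\psi=0$.
Applying \eqref{pw} to $\psi$ and taking the scalar product with $\psi$, we then find
$F_1(k)=-k_1\la\psi,a(k)\psi\ra$. By \eqref{ak}, $|F_1(k)|\le Cg|k_1|/|k|$ almost everywhere.
But $F_1=G_1|k|/\omega$, so the sum over both polarizations satisfies
\[
\sum F_1(k)^2\ge\tfrac49\,g^2\ks^2(|k|)\,|k|^{-1}\big(1-k_1^2/k^2\big).
\]
These bounds contradict each other near the plane $k_1=0$.

If $\sigma>0$, then $|\beta|\le Cg|k|^{\sigma-3/2}\1_{|k|\le1}$ is square integrable.
If $p=0$, then $u=0$ and $\beta=0$. In both cases Lemma \ref{boost} shows that $H(p,\sigma)-E(p,\sigma)$ is
unitarily equivalent to $L$. So $E(p,\sigma)$ is a simple eigenvalue.
For $p=0$ we also have $0<\frac12\|w_1\psi\|^2\le E(0,\sigma)\le Cg^2$.

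Finally, by joint continuity, both sides of \eqref{m5} exist and equal $1/D(0,\kappa_{0+})$. \qed

\section{The absolutely continuous spectrum}\label{sac}

We prove \eqref{m4} by constructing states in which one photon escapes.
Fix $|p|<\frac13$ and $\sigma\ge0$, and write $H=H(p)$, $v=v(p)$ and $h(k)=H(p-k)+|k|$.

\begin{lemma}\label{decay}
Let $\chi\in C_c^\infty((0,\infty))$ and $\theta\in C_c^\infty((-\infty,\frac1{10}))$ be real, and let $n$ be a unit vector.
Then
\[
\int\chi(r)\,\theta(h(rn))\,e^{-ith(rn)}\,dr
\]
decays in norm faster than any power of $|t|$. The bounds are uniform in $n$, and in $\chi$ on bounded subsets
of $C_c^\infty((0,\infty))$.
\end{lemma}

\begin{proof}
For $r>0$, $h(rn)$ equals $T(r):=H-r\,n\cdot v+\frac12r^2+r$. This operator is closed on $D(H)$ for all complex $r$, and
\[
T(r-is)=T(r)-\tfrac12s^2-is\big(1-n\cdot v(p-rn)\big).
\]
Let $r>0$, $0<s\le\frac1{10}$, $\operatorname{Re}z\le\frac1{10}$ and $\operatorname{Im}z>0$, and take expectations in a unit vector.
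If $\la T(r)\ra\ge\frac18$, then $\operatorname{Re}\la T(r-is)-z\ra\ge\frac1{50}$.
Otherwise $|\la n\cdot v(p-rn)\ra|\le\frac12$, because $v(p-rn)^2\le2T(r)$, and then
$\operatorname{Im}\la T(r-is)-z\ra\le-\frac s2$.
In both cases $|\la T(r-is)-z\ra|\ge s/5$. The same holds for the adjoint, so
\[
\|(T(r-is)-z)^{-1}\|\le5/s .
\]
Given $m\ge1$, extend $\chi$ by $\tilde\chi(r-is)=\sum_{j\le m}\chi^{(j)}(r)(-is)^j/j!$, cut off smoothly to
$s<\frac1{10}$. Then $\bar\partial\tilde\chi=O(s^m)$. The resolvent is analytic in $r-is$, so Stokes' theorem bounds
$\int\chi(r)(T(r)-z)^{-m}dr$ uniformly in $z$.
Thus $B(z)=\int\chi(r)(T(r)-z)^{-1}dr$ has bounded derivatives of all orders, and it extends smoothly to the real
axis below $\frac1{10}$. By Stone's formula, the integral in the lemma equals
$\pi^{-1}\int\theta(x)e^{-itx}\operatorname{Im}B(x+i0)\,dx$, which decays rapidly.
\end{proof}

\begin{proof}[Proof of \eqref{m4}]
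Let $0<|k_0|\le\frac1{50}$ and $z_0=E(p-k_0)+|k_0|$.
Let $\Lambda$ be the ball of radius $\eps\le\frac12|k_0|$ about $k_0$, with one fixed polarization label.
All momenta below lie in the ball of radius $\frac25$, where $|\nabla E|\le\frac12$.
Since $E(p)\le\frac1{18}+Cg^2$, we have $z_0+\eps<\frac1{10}$.
Let $\hh$ act on $L^2(\Lambda;\Fo)$ by $h(k)$, and let $\cK$ be its spectral subspace for $[z_0-\eps,z_0+\eps]$.
For $\Phi\in\cK$ define $J\Phi=\int_\Lambda a^*(k)\Phi(k)\,dk$.

\emph{Step 1: $J$ is almost isometric.}
The vector $y=\Phi(k)$ lies in the spectral subspace of $H(p-k)-E(p-k)$ for $[0,3\eps]$.
For $k'\in\Lambda$, \eqref{pK} with $u=\mu=0$ gives
\begin{multline*}
\big(H(p-k-k')+|k'|-E(p-k)\big)a(k')y\\
=a(k')\big(H(p-k)-E(p-k)\big)y+G(k')\cdot v(p-k)y .
\end{multline*}
The operator on the left is at least $\frac14|k_0|$. Moreover,
$\int_\Lambda a^*(k')a(k')\,dk'\le2|k_0|^{-1}H(p-k)$, and $\Lambda$ has volume $C\eps^3$.
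Hence $\int_\Lambda\|a(k')y\|^2dk'\le C_{k_0}\eps^2\|y\|^2$. By the commutation relations,
\[
\|J\Phi\|^2-\|\Phi\|^2=\int_\Lambda\int_\Lambda\la a(k')\Phi(k),a(k)\Phi(k')\ra\,dk\,dk' .
\]
So for small $\eps$ the Schwarz inequality gives $\frac12\|\Phi\|^2\le\|J\Phi\|^2\le\frac32\|\Phi\|^2$.

\emph{Step 2: Cook's argument.}
Take $\Phi(k)=\chi(k)\theta(h(k))\ph$, with real $\chi\in C_c^\infty(\Lambda)$ and
$\theta\in C_c^\infty((z_0-\eps,z_0+\eps))$ such that $\chi(k_0)=\theta(z_0)=1$.
Since $z_0\in\spec h(k_0)$ and $\theta(h(k))$ is continuous in $k$, we can choose $\ph\in\Fo$ so that $\Phi\ne0$.
The adjoint of \eqref{pK} gives
\[
(HJ-J\hh)e^{-it\hh}\Phi=-v\cdot X(t),\qquad X(t)=\int_\Lambda G(k)e^{-ith(k)}\Phi(k)\,dk .
\]
On $\Lambda$, $G$ is smooth in the radial variable. In polar coordinates, Lemma \ref{decay} shows that $\|X(t)\|$
decays rapidly. Since $\|HX(t)\|$ is bounded and $\|v_jX_j\|^2\le2\|X\|\|HX\|$, the right side is integrable in $t$.
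Hence
\[
\Psi=\lim_{t\to\infty}e^{itH}Je^{-it\hh}\Phi
\]
exists, and $\Psi\ne0$ by Step 1.

\emph{Step 3: The spectral measure of $\Psi$.}
If $\gamma$ is a finite linear combination of functions $x\mapsto e^{isx}$, then
$\gamma(H)\Psi=\lim_te^{itH}Je^{-it\hh}\gamma(\hh)\Phi$. So $\|\gamma(H)\Psi\|^2\le\frac32\|\gamma(\hh)\Phi\|^2$.
Such $\gamma$ are dense in $L^2$ of any finite measure. The spectral measures therefore satisfy
$\nu_\Psi\le\frac32\nu_\Phi$.
The measure $\nu_\Phi$ is supported in $[z_0-\eps,z_0+\eps]$. It is absolutely continuous, because its Fourier
transform is integrable by Lemma \ref{decay}.

Letting $\eps\to0$, we conclude that $z_0\in\spec_{ac}H$.
As $|k_0|$ runs from $0$ to $\frac1{50}$ along a ray, $z_0$ moves continuously from $E(p)$ to at least
$E(p)+\frac1{100}$. Since $\spec_{ac}H$ is closed, \eqref{m4} follows.
\end{proof}

\section{Computation of the renormalized mass}\label{scomp}

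It remains to prove \eqref{m3} and \eqref{m6}. Let $p=0$ and $\mu=0$, with any $\kappa$ as in Section \ref{sboost}.
Then $u=0$, $\xi=0$ and $L=H(0)-E$, where $E=E(0)\le Cg^2$.
Write $H(0)=H^0+V$ with $H^0=H_f+\frac12P_f^2$.
Since $k\cdot G=0$, we have $V\Omega=\frac12\phi(G)^2\Omega$, which has norm at most $Cg^2$.
Now $H^0\psi=E\psi-V\Omega-V(\psi-\Omega)$. By \eqref{rel} and \eqref{ak},
$\|H^0\psi\|\le Cg^2+Cg\|H^0\psi\|$, and so
\begin{equation}\label{H0}
\|H^0\psi\|\le Cg^2 .
\end{equation}

\subsection{The ground state energy}
Taking the scalar product of $H(0)\psi=E\psi$ with $\Omega$ gives
\[
\big(E-\tfrac12\|G\|_2^2\big)\la\Omega,\psi\ra=\tfrac12\sum_j\la\Omega,a(G_j)^2\psi\ra .
\]
By \eqref{std} and \eqref{H0}, the right side is $O(g^4)$.
As $\|G\|_2^2=g^2\la\Omega,A_\kappa^2\Omega\ra$ and $\la\Omega,\psi\ra\ge\frac12$, this proves \eqref{m3}.

\subsection{The leading term of the mass}
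Let $f=w_1\psi$ and $f_0=w_1\Omega=-a^*(G_1)\Omega$.
By \eqref{std}, \eqref{ak}, \eqref{H0} and $|P_f|\le H^0$, we have $\|f-f_0\|\le Cg^2$.
The free analogue of $I$ is
\[
I_0:=\|(H^0)^{-1/2}f_0\|^2=\int\frac{G_1(k)^2\,dk}{|k|+\frac12k^2}
=\frac{8\pi}3\,g^2\int_0^\infty\frac{\kappa^2(x)}{1+\frac x2}\,dx .
\]
For $0<\lambda\le1$ put $y=(L+\lambda)^{-1}f$ and $y_0=(H^0+\lambda)^{-1}f_0$.
Both have squared norm at most $Cg^2\lambda^{-1/2}$: the first by \eqref{Y}, the second by direct integration.
These squared norms are minus the $\lambda$-derivatives of $\la f,y\ra$ and $\la f_0,y_0\ra$. Hence
\[
|I-\la f,y\ra|+|I_0-\la f_0,y_0\ra|\le Cg^2\lambda^{1/2}.
\]
By \eqref{rel}, $\|(V-E)y_0\|\le Cg(\|f_0\|+\|y_0\|)\le Cg^2\lambda^{-1/4}$. The resolvent identity then gives
\[
\la f,y\ra-\la f_0,y_0\ra=\la f-f_0,y\ra+\la y_0,f-f_0\ra-\la(V-E)y_0,y\ra=O(g^3\lambda^{-1/2}).
\]
With $\lambda=g$ we obtain $I=I_0+O(g^{5/2})$, and so
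\[
\frac1{D(0,\kappa)}=\frac1{1-2I}=1+2I_0+O(g^{5/2}).
\]
For $\kappa=\kappa_{0+}$ this is \eqref{m6}. The proof of Theorem \ref{main} is complete. \qed

\end{document}
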